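\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mbr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{A short proof of the optimal learning rates for\\Kernel Conjugate Gradient regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchard and Kr\"amer proved that kernel conjugate gradient regression, stopped by a discrepancy rule, learns at the optimal rate $n^{-2r/(2r+s)}$, where $r$ is the regularity of the target and $s$ the intrinsic dimension parameter. We give a short proof of their theorem for the same estimator and the same stopping threshold. Earlier proofs control the last iteration by comparing two families of orthogonal polynomials. We use one elementary inequality instead, obtained by writing a conjugate gradient iterate as a run of gradient descent and deleting its longest step. The only results quoted are Bernstein's inequality in Hilbert space and the L\"owner--Heinz inequality. The argument needs no lower bound on the sample size, and it also covers targets outside the kernel space when unlabeled data are available.
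\end{abstract}

\section{Introduction}

This paper simplifies the statistical analysis of conjugate gradients (CG) with early stopping in kernel regression. The data are $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)$ such that
\[
Y=f^*(X)+\eps,\qquad \E[\eps\,|\,X]=0,
\]
and errors are measured in the norm $\norm{\cdot}_2$ of $\cL_2(P_X)$. Let $k$ be a kernel with reproducing kernel Hilbert space $\cH$. Write $K_n=\frac1n(k(X_i,X_j))_{i,j}$, $\Y=(Y_1,\dots,Y_n)^\top$ and $\norm{\alpha}_{K_n}^2=\frac1n\alpha^\top K_n\alpha$. The $m$-th kernel CG estimator is
\begin{equation}\label{eq:cg}
f_m=\frac1n\sum_{i=1}^n\alpha_{m,i}\,k(X_i,\cdot),\qquad
\alpha_m\in\arg\min_{\alpha\in\cK_m(\Y,K_n)}\norm{\Y-K_n\alpha}_{K_n},
\end{equation}
where $\cK_m(b,A)=\mathrm{span}\{b,Ab,\dots,A^{m-1}b\}$ is the Krylov space and $f_0=0$.

Blanchard and Kr\"amer \cite{BK10,BK16} showed that stopping as soon as the residual in \eqref{eq:cg} falls below a suitable threshold gives optimal rates. Their proof develops the deterministic theory of Nemirovskii \cite{Nem86} and Hanke \cite{Han95}. Its main difficulty is the last iteration. The stopping rule says that the residual was still large at step $m-1$, whereas the quantity to be bounded is the amount of noise that has entered the estimator at step $m$. A single CG step can be very long.

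We connect the two steps directly. For an equation $Af=b$, the $m$-th iterate is the result of $m$ gradient steps of nonnegative lengths. Let $t$ be their total length. Deleting the longest step leaves a competitor for the $(m-1)$-th iterate, and a few lines of computation give
\begin{equation}\label{eq:key}
\norm{b-Af_{m-1}}\le\sqrt2\,\norm{e^{-tA/6}\,b}.
\end{equation}
A large residual at step $m-1$ therefore bounds $t$ at step $m$. The rest of the proof is the usual separation of small and large eigenvalues. The next section states the theorems that we prove in this way.

\section{Main results}

We work under the assumptions of \cite{BK10}. The kernel is measurable, $\cH$ is separable, and $k(x,x)\le\kappa$ for all $x$. For some $M>0$, the noise satisfies one of the following conditions.
\begin{itemize}
\item[] {\bf (Bounded)} $|Y|\le M$ almost surely.
\item[] {\bf (Bernstein)} $\E[\eps^p\,|\,X]\le\frac12\,p!\,M^p$ almost surely, for every integer $p\ge2$.
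\end{itemize}
Let $K$ be the integral operator of $k$ on $\cL_2(P_X)$. The {\em source condition} and the {\em intrinsic dimension} condition, with parameters $r\ge0$, $s\in[0,1]$ and $D\ge1$, are
\begin{align*}
\text{\bf SC($r$)}:&\quad f^*=K^ru\quad\text{with}\quad\norm{u}_2\le\kappa^{-r}\rho,\\
\text{\bf ID($s$)}:&\quad \tr\big(K(K+\lambda I)^{-1}\big)\le D^2(\kappa^{-1}\lambda)^{-s}\quad\text{for }\lambda\in(0,\kappa].
\end{align*}
Given $\gamma\in(0,1)$, set\footnote{The convention $D\ge1$ is used in the proof in \cite{BK10} and stated in \cite{BK16}. The range of $\lambda$ in {\bf ID($s$)} is printed as $(0,1]$ in \cite{BK10}, but the proof there applies the condition at the point $\kappa\lambda_*\in(0,\kappa]$. We use it at this point only.}
\[
\ell=\log\frac6\gamma,\qquad \lambda_*=\Big(\frac{16D^2\ell^2}{n}\Big)^{\frac1{2r+s}}.
\]
The {\bf discrepancy stopping rule} with threshold $\Lambda>0$ stops at
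\[
\wh m=\min\{m\ge0:\ \norm{\Y-K_n\alpha_m}_{K_n}<\Lambda\}.
\]
Throughout, $c(\cdot)$ denotes a constant that depends only on its arguments.

\subsection{Optimal rates in the inner case}

If $r\ge1/2$, then $f^*$ agrees almost surely with an element of $\cH$; let $f^*_\cH$ be the one of least norm. The threshold of \cite{BK10} is
\begin{equation}\label{eq:threshold}
\Lambda=\tau'M\sqrt\kappa\,\Big(\frac{4D}{\sqrt n}\log\frac6\gamma\Big)^{\frac{2r+1}{2r+s}}=\tau'M\sqrt\kappa\,\lambda_*^{r+\frac12}.
\end{equation}

\begin{theorem}\label{thm:inner}
Assume {\bf (Bernstein)}, {\bf SC($r$)} with $r\ge1/2$, and {\bf ID($s$)}. Let $n\ge1$ and $\tau'>\sqrt2$. With probability at least $1-\gamma$, the estimator stopped at the threshold \eqref{eq:threshold} satisfies
\[
\norm{f_{\wh m}-f^*}_2^2+\kappa\lambda_*\norm{f_{\wh m}-f^*_\cH}_\cH^2
\le c(r,\tau')(M+\rho)^2\Big(\frac{16D^2}{n}\log^2\frac6\gamma\Big)^{\frac{2r}{2r+s}}.
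\]
\end{theorem}

This contains the main theorem of \cite{BK10} (Theorem 2.2 there), which bounds the first term with probability $1-3\gamma$ for $\tau'>3/2$. The second term gives the $\cH$-norm rate of \cite{BK16}. The proof is in Section~\ref{sec:proofs}.

\subsection{Optimal rates in the outer case, with unlabeled data}

Suppose now that $\tilde n\ge n$ independent inputs are observed and that the first $n$ carry labels. As in \cite{BK10}, run CG on all $\tilde n$ inputs with the response vector $\tilde\Y=\frac{\tilde n}{n}(Y_1,\dots,Y_n,0,\dots,0)^\top$, and replace $M$ by $\max(M,\rho)$ in \eqref{eq:threshold}. The next statement is Theorem 2.3 of \cite{BK10}, where its proof is sketched. Its interest is that it allows $r<1/2$.

\begin{theorem}\label{thm:outer}
Assume {\bf (Bounded)}, {\bf SC($r$)} and {\bf ID($s$)} with $r+s\ge1/2$. Let $\tau'>\sqrt2$ and $\tilde n/n\ge\lambda_*^{-(1-2r)_+}$. With probability at least $1-3\gamma$,
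\[
\norm{f_{\wh m}-f^*}_2^2\le c(r,\tau')(M+\rho)^2\Big(\frac{16D^2}{n}\log^2\frac6\gamma\Big)^{\frac{2r}{2r+s}}.
\]
\end{theorem}

The proof reuses the lemmas of Section~\ref{sec:proofs} without change and is given in the appendix.

\section{Discussion and comparison to other results}

Let $p_m$ be the residual polynomial of step $m$, so that $t=|p_m'(0)|$ in \eqref{eq:key}. The proof in \cite{BK10} has three stages. It first bounds $|p'_{\wh m-1}(0)|$ through an inequality of Nemirovskii. It then bounds the increment $|p'_{\wh m}(0)|-|p'_{\wh m-1}(0)|$. This takes a second family of orthogonal polynomials, the interlacing of their roots with those of the first family, and an identity relating the two families \cite[Corollaries 2.6 and 2.7]{Han95}. Finally it converts the bound on $|p'_{\wh m}(0)|$ into an error bound. The Nemirovskii--Hanke scheme also underlies the later analyses \cite{BK16,LC18,SKM17,Kin26}.

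Inequality \eqref{eq:key} replaces the first two stages. Its proof involves one polynomial and uses only the minimization that defines CG, so no theory of orthogonal polynomials is needed. A second, smaller saving concerns the source condition. Each of the three main lemmas of \cite{BK10} distinguishes $r\le3/2$ from $r>3/2$, and the latter case needs an extra deviation bound. We transfer the source condition to the empirical operator once, by the same argument for all $r$.

The closest earlier simplification is that of Hucker and Rei\ss\ \cite{HR24}, for inverse problems with a known operator; see also \cite{HRS25}. They bound $p_m(x)$ by $e^{-tx}$ below its first root. With Nemirovskii's inequality, this compares the residual at step $m$ with a gradient flow residual. They avoid the increment by interpolating between consecutive iterates, which changes the estimator. Having $m-1$ on the left of \eqref{eq:key} is what lets us keep the original one.

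Several of our ingredients are borrowed. Dividing $p_m$ by the factor of its smallest root is Nemirovskii's idea \cite{Nem86}; he uses the quotient as a test function to bound the residual at step $m$. The comparison with $e^{-tx}$ comes from \cite{HR24}. The splitting of the spectrum in Proposition~\ref{prop:det} follows \cite{Nem86,Han95,BK10}, and the weighted deviation bounds of Lemma~\ref{lem:dev} follow Caponnetto and De~Vito \cite{Cap06,CD07}. What is new, to our knowledge, is the use of the same quotient as a competitor at step $m-1$, and the resulting inequality \eqref{eq:key}.

Theorem 2.1 of \cite{BK10} concerns a different stopping rule, whose rate does not exploit $s$. It is derived there directly from Nemirovskii's theorem, and we do not revisit it.

\section{Proofs}\label{sec:proofs}

Dividing $k$ by $\kappa$ leaves the estimators and the stopping index unchanged and multiplies $\norm{\cdot}_\cH^2$ by $\kappa$. We may therefore assume $\kappa=1$. Unmarked norms are $\cH$-norms or operator norms. For a positive semidefinite operator $A$ we write $A_\lambda=A+\lambda I$.

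Let $k_x=k(x,\cdot)$, let $T:\cH\to\cL_2(P_X)$ be the inclusion, so that $K=TT^*$, and put
\[
S=T^*T=\E[k_X\otimes k_X],\qquad S_n=\frac1n\sum_{i=1}^nk_{X_i}\otimes k_{X_i},\qquad b=\frac1n\sum_{i=1}^nY_ik_{X_i}.
\]
Then $\norm{S},\norm{S_n}\le1$, and $b$ lies in the range of $S_n$, which is the span of the $k_{X_i}$. The map $\alpha\mapsto f=\frac1n\sum_i\alpha_ik_{X_i}$ sends $\cK_m(\Y,K_n)$ onto $\cK_m(b,S_n)$, and $\norm{\Y-K_n\alpha}_{K_n}=\norm{b-S_nf}$. Hence $f_m$ minimizes $\norm{b-S_nf}$ over $\cK_m(b,S_n)$, and the stopping rule monitors this minimum.

We quote two standard results.
\begin{itemize}
\item {\em Bernstein's inequality} \cite{PS85}, \cite[Theorem 3.3.4]{Yur95}. Let $\xi$ be a centered random element of a separable Hilbert space with $\E\norm{\xi}^p\le\frac12p!\,\sigma^2L^{p-2}$ for all integers $p\ge2$. The mean $\bar\xi$ of $N$ independent copies satisfies, for $y>0$,
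\begin{equation}\label{eq:bern}
\PP\big[\norm{\bar\xi}\ge y\big]\le2\exp\Big(-\frac{Ny^2}{2(\sigma^2+Ly)}\Big).
\end{equation}
\item {\em The L\"owner--Heinz inequality} \cite{Ped72}. If $0\preceq B\preceq C$ are bounded operators and $\theta\in[0,1]$, then $B^\theta\preceq C^\theta$.
\end{itemize}

\subsection{A deterministic result on conjugate gradient regularization}

In this subsection, $A$ is any positive semidefinite operator of finite rank on $\cH$, and $b$ is any vector in its range. Let $f_m$ minimize $\norm{b-Af}$ over $\cK_m(b,A)$, and let $d_m=b-Af_m$. Since $A$ is injective on its range, $f_m$ is unique, and $d_m=0$ for $m\ge\operatorname{rank}A$.

The residual of $q(A)b$ is $p(A)b$, where $p(x)=1-xq(x)$. So, if $\cP_m^0$ is the set of real polynomials $p$ of degree at most $m$ with $p(0)=1$,
\begin{equation}\label{eq:min}
\norm{d_m}=\min_{p\in\cP_m^0}\norm{p(A)b},
\end{equation}
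and every minimizer $p$ gives $f_m=q(A)b$.

\begin{lemma}\label{lem:key}
For $m\ge1$, the minimum in \eqref{eq:min} is attained at a polynomial $p(x)=\prod_{j=1}^m(1-a_jx)$ with $a_1\ge\dots\ge a_m\ge0$. With $t=a_1+\dots+a_m$,
\[
\norm{d_{m-1}}\le\sqrt2\,\norm{e^{-tA/6}b}.
\]
\end{lemma}

\begin{proof}
Factor a minimizer as $\prod_{j=1}^m(1-z_jx)$ with $z_j\in\mathbb C$, and put $a_j=(\operatorname{Re}z_j)_+$. Since $|1-a_jx|\le|1-z_jx|$ for $x\ge0$, the polynomial $\prod_j(1-a_jx)$ is also a minimizer. Order the $a_j$ decreasingly.

Let $a=a_1$ and $v=\prod_{j\ge2}(I-a_jA)b$. By \eqref{eq:min} at step $m-1$, we have $\norm{d_{m-1}}\le\norm v$. By \eqref{eq:min} at step $m$, the number $a$ minimizes $\norm{v-a'Av}$ over $a'\in\mbr$, so $\inner{Av,v-aAv}=0$. Therefore
\[
\norm{d_{m-1}}^2\le\norm v^2+a\inner{Av,v-aAv}=\inner{b,\psi(A)b},
\]
where
\[
\psi(x)=(1+ax-a^2x^2)\prod_{j\ge2}(1-a_jx)^2 .
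\]
It remains to check that $\psi(x)\le2e^{-tx/3}$ for $x\ge0$. If the first factor is negative, this is clear. Otherwise $ax\le5/3$, so $a_jx\le5/3$ for every $j$, because $a$ is the largest. Then
\begin{align*}
1+ax-a^2x^2&\le2-ax\le2e^{-ax/3},\\
(1-a_jx)^2&=1-a_jx(2-a_jx)\le1-a_jx/3\le e^{-a_jx/3}.
\end{align*}
Multiplying these bounds finishes the proof.
\end{proof}

\begin{proposition}\label{prop:det}
Let $\lambda,\delta>0$, $\mu,R\ge0$ and $\tau>\sqrt2$. Suppose that $f\in\cH$ satisfies
\[
\norm{A_\lambda^{-1/2}(b-Af)}\le\delta,\qquad \norm{A_\lambda^{-\mu}f}\le R\lambda^{-\mu-\frac12}.
\]
If $m\ge0$ is the first index with $\norm{d_m}<\tau\lambda^{1/2}\delta$, then
\[
\norm{A_\lambda^{1/2}(f_m-f)}\le c(\mu,\tau)(\delta+R).
\]
\end{proposition}

\begin{proof}
Dividing $A$ and $b$ by $\lambda$, and $\delta$ and $R$ by $\lambda^{1/2}$, we may assume $\lambda=1$. Let $\eta=b-Af$. Take $p$ and $t$ from Lemma~\ref{lem:key}, with $p=1$ and $t=0$ if $m=0$, and put $\bar t=\max(t,6\mu+6)$.

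{\bf First step:} bound on $\bar t$. Suppose $t>6\mu+6$, so that $m\ge1$. For $x\ge0$, the inequality $1+x\le e^x$ gives
\[
(1+x)^{1/2}e^{-tx/6}\le1,\qquad x(1+x)^\mu e^{-tx/6}\le\frac1{t/6-\mu}.
\]
The algorithm did not stop at step $m-1$, so Lemma~\ref{lem:key} yields
\[
\tau\delta\le\norm{d_{m-1}}\le\sqrt2\,\norm{e^{-tA/6}(\eta+Af)}\le\sqrt2\Big(\delta+\frac R{t/6-\mu}\Big).
\]
Solving for $t$, we obtain the following bound, which is trivial when $t\le6\mu+6$:
\begin{equation}\label{eq:t}
\bar t\,\delta\le(6\mu+6)\,\delta+\frac{6\sqrt2}{\tau-\sqrt2}\,R.
\end{equation}

{\bf Second step:} bound on the error. Let $F$ be the spectral projector of $A$ for $[0,1/\bar t\,]$. On this interval every $a_jx$ lies in $[0,1]$, so $0\le1-tx\le p(x)\le1$ and hence $0\le q(x)\le t$. Also $1+x\le2$ and $(1+x)^{\mu+1/2}\le e^{1/6}\le2$ there. From $f_m-f=q(A)\eta-p(A)f$ we get
\[
\norm{F(I+A)^{1/2}(f_m-f)}\le2\bar t\,\delta+2R.
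\]
For $x>1/\bar t$ we have $(1+x)/x\le2\bar t$. From $A(f_m-f)=\eta-d_m$ and $\norm{d_m}<\tau\delta$ we get
\[
\norm{(I-F)(I+A)^{1/2}(f_m-f)}\le2\bar t\,\norm{(I+A)^{-1/2}(\eta-d_m)}\le2(1+\tau)\,\bar t\,\delta.
\]
Add the two bounds and apply \eqref{eq:t}.
\end{proof}

\subsection{Deviation and perturbation bounds}

Two routine lemmas supply the hypotheses of Proposition~\ref{prop:det}. Consider the centered variables
\[
\xi_1=\eps k_X/M,\qquad \xi_2=k_X\otimes k_X-S,\qquad \xi_3=(Yk_X-T^*f^*)/M.
\]
We use $\xi_1$ under {\bf (Bernstein)}, and $\xi_3$ only in the appendix, under {\bf (Bounded)}. The variable $\xi_2$ is measured in Hilbert--Schmidt norm, which dominates the operator norm. Note that {\bf (Bernstein)} implies
\begin{equation}\label{eq:mom}
\E\big[|\eps/M|^p\,\big|\,X\big]\le\tfrac12\,p!\,2^{p-2}\qquad(p\ge2).
\end{equation}
This is immediate for even $p$. For odd $p$, the Cauchy--Schwarz inequality bounds the left side by $\frac12\sqrt{(p-1)!\,(p+1)!}\le p!$.

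\begin{lemma}\label{lem:dev}
Assume {\bf ID($s$)}. Let $0<\lambda\le1$, $\nu\ge\frac12-s$ and $N\lambda^{2\nu+s}\ge16D^2\ell^2$. If $\bar\xi$ is the mean of $N$ independent copies of $\xi_1$, $\xi_2$ or $\xi_3$, then for every $\omega>0$,
\[
\PP\big[\norm{S_\lambda^{-1/2}\bar\xi}\ge\omega\lambda^\nu\big]\le2\exp\Big(-\frac{8\omega^2\ell^2}{1+2\omega}\Big).
\]
\end{lemma}

\begin{proof}
Put $\sigma^2=D^2\lambda^{-s}$ and $L=2\lambda^{-1/2}$. We have
\[
\norm{S_\lambda^{-1/2}k_X}\le L/2,\qquad \E\norm{S_\lambda^{-1/2}k_X}^2=\tr(KK_\lambda^{-1})\le\sigma^2.
\]
With \eqref{eq:mom}, this gives the moment condition of \eqref{eq:bern} for $S_\lambda^{-1/2}\xi_1$. The variables $S_\lambda^{-1/2}\xi_2$ and $S_\lambda^{-1/2}\xi_3$ are obtained by centering variables of norm at most $\norm{S_\lambda^{-1/2}k_X}$. They are thus bounded by $L$ and have second moment at most $\sigma^2$, so they satisfy the condition too. For $y=\omega\lambda^\nu$ we have $Ly\le2\omega\sigma^2$ and $Ny^2\ge16\omega^2\ell^2\sigma^2$. Now apply \eqref{eq:bern}.
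\end{proof}

\begin{lemma}\label{lem:pert}
Let $0\preceq A\preceq I$, $0<\lambda\le1$, $\mu\ge0$ and $0<\omega\le\frac12$. If $\norm{S_\lambda^{-1/2}(A-S)}\le\omega\lambda^{\mu+\frac12}$, then
\[
(1-\omega)S_\lambda\preceq A_\lambda\qquad\text{and}\qquad\norm{A_\lambda^{-\mu}S^\mu}\le\mu+2.
\]
\end{lemma}

\begin{proof}
The first claim follows from $\norm{S_\lambda^{-1/2}(A-S)S_\lambda^{-1/2}}\le\omega$. It implies
\begin{equation}\label{eq:swap}
\norm{A_\lambda^{-1/2}g}\le(1-\omega)^{-1/2}\norm{S_\lambda^{-1/2}g}\qquad(g\in\cH),
\end{equation}
and in particular $\norm{A_\lambda^{-1/2}(S-A)}\le\lambda^{\mu+1/2}$. Let $j=\lfloor\mu\rfloor+1$. The identity $S^j=A^j+\sum_{i=0}^{j-1}A^i(S-A)S^{j-1-i}$ gives
\[
\norm{A_\lambda^{-j}S^j}\le1+j\,\lambda^{-j+\frac12}\lambda^{\mu+\frac12}\le1+j\le\mu+2.
\]
Equivalently, $S^{2j}\preceq(\mu+2)^2A_\lambda^{2j}$. The L\"owner--Heinz inequality with $\theta=\mu/j$ proves the second claim.
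\end{proof}

\subsection{Proof of Theorem \ref{thm:inner}}

Put $\lambda=\lambda_*$, $\mu=r-\frac12$, $A=S_n$ and $f=f^*_\cH$. In the polar decomposition $T=US^{1/2}$ we have $K^r=US^rU^*=TS^\mu U^*$. So {\bf SC($r$)} gives $f=S^\mu w$, where $w=U^*u$ satisfies $\norm w\le\rho$. Almost surely, $(b-Af)/M$ is the mean of $n$ independent copies of $\xi_1$, and $A-S$ is the mean of $n$ independent copies of $\xi_2$. We claim that with probability at least $1-\gamma$,
\begin{equation}\label{eq:event}
S_\lambda\preceq2A_\lambda,\qquad\norm{A_\lambda^{-\mu}S^\mu}\le\mu+2,\qquad\norm{A_\lambda^{-1/2}(b-Af)}\le M\lambda^r.
\end{equation}

Suppose first that $\lambda\le1$. Apply Lemma~\ref{lem:dev} with $N=n$, $\nu=r$ and $\omega=\frac12$. Outside an event of probability at most $4e^{-\ell^2}\le4e^{-\ell}<\gamma$,
\[
\norm{S_\lambda^{-1/2}(A-S)}\le\tfrac12\lambda^r,\qquad\norm{S_\lambda^{-1/2}(b-Af)}\le\tfrac12M\lambda^r.
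\]
Lemma~\ref{lem:pert} and \eqref{eq:swap} then give \eqref{eq:event}.

Suppose next that $\lambda>1$, the small-sample case that the proofs in \cite{BK10,BK16} exclude. The first two bounds in \eqref{eq:event} hold because $\norm S\le1<\lambda$. For the third, apply \eqref{eq:bern} to $\xi_1$ with $\sigma=1$, $L=2$ and $y=\lambda^{r+1/2}\ge\lambda^{r+s/2}\ge4\ell/\sqrt n$. Since $ny^2\ge16\ell^2$ and $ny\ge4\ell$, we have $ny^2/(2+4y)\ge8\ell^2/(1+8\ell)\ge\ell-\frac18$. Thus $\norm{b-Af}\le M\lambda^{r+1/2}$ outside an event of probability at most $2e^{1/8-\ell}<\gamma$. This proves the claim.

On the event \eqref{eq:event}, Proposition~\ref{prop:det} applies with $\delta=M\lambda^r$, $R=(\mu+2)\rho\lambda^r$ and $\tau=\tau'$. Its threshold $\tau\lambda^{1/2}\delta$ is exactly \eqref{eq:threshold}. Therefore
\begin{align*}
\norm{f_{\wh m}-f^*}_2^2+\lambda\norm{f_{\wh m}-f}^2&=\norm{S_\lambda^{1/2}(f_{\wh m}-f)}^2\\
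&\le2\norm{A_\lambda^{1/2}(f_{\wh m}-f)}^2\le c(r,\tau')(M+\rho)^2\lambda^{2r},
\end{align*}
which is the assertion. \qed

\section{Conclusion}

The only fact about conjugate gradients needed for the optimal rates is Lemma~\ref{lem:key}. The iterate is a run of gradient descent, and the total length of the run is controlled by the residual one iteration earlier. Given this, the analysis is no longer than that of a linear method with a discrepancy rule. As in \cite{BK10}, the threshold depends on $r$, $s$ and $\gamma$, and we have not addressed adaptation to these parameters.

\appendix

\section{Supplementary Material: proof of Theorem \ref{thm:outer}}

Again $\kappa=1$ and $\lambda=\lambda_*$. Put $\bar M=\max(M,\rho)$, $\nu=\max(r,\frac12)$ and $\mu=\nu-\frac12$. The algorithm is CG for the operator $A=S_{\tilde n}$ and the same vector $b=\frac1n\sum_{i\le n}Y_ik_{X_i}$ as before, with threshold $\tau'\bar M\lambda^{r+1/2}$. If $\lambda>1$, then $\norm b\le M$ is below the threshold, so $f_{\wh m}=0$ and the error is $\norm{f^*}_2\le\rho\le\rho\lambda^r$. Assume from now on that $\lambda\le1$.

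{\bf First step:} an approximation of $f^*$ in $\cH$. There is an $f=S^\mu w$ such that
\begin{equation}\label{eq:approx}
\norm w\le\rho\lambda^{r-\nu},\qquad\norm{Tf-f^*}_2\le\rho\lambda^r,\qquad\norm{S_\lambda^{-1/2}(T^*f^*-Sf)}\le\tfrac12\rho\lambda^r.
\end{equation}
For $r\ge\frac12$, take $f=f^*_\cH$. For $r<\frac12$, where $\mu=0$, take the population ridge solution $f=w=S_\lambda^{-1}T^*f^*$. Then $f^*-Tf=\lambda K_\lambda^{-1}f^*$ and $T^*f^*-Sf=\lambda f$. By {\bf SC($r$)} and the spectral theorem, \eqref{eq:approx} follows from these bounds for $x\ge0$:
\[
\frac{x^{r+\frac12}}{x+\lambda}\le\lambda^{r-\frac12},\qquad
\frac{\lambda x^r}{x+\lambda}\le\lambda^r,\qquad
\lambda\cdot\frac{x^r}{(x+\lambda)^{1/2}}\cdot\frac{x^{1/2}}{x+\lambda}\le\frac{\lambda^r}2.
\]

{\bf Second step:} deviations. The assumption on $\tilde n$ gives $\tilde n\lambda^{2\nu+s}\ge n\lambda^{2r+s}=16D^2\ell^2$. Apply Lemma~\ref{lem:dev} with $\omega=\frac16$, once to $\xi_2$ with $N=\tilde n$ and exponent $\nu$, and once to $\xi_3$ with $N=n$ and exponent $r\ge\frac12-s$. Outside an event of probability at most $4e^{-\ell^2/6}\le4e^{3/2-\ell}\le3\gamma$,
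\[
\norm{S_\lambda^{-1/2}(A-S)}\le\tfrac16\lambda^\nu,\qquad\norm{S_\lambda^{-1/2}(b-T^*f^*)}\le\tfrac16M\lambda^r.
\]

{\bf Final step.} Write $b-Af=(b-T^*f^*)+(T^*f^*-Sf)+(S-A)f$. By \eqref{eq:swap}, \eqref{eq:approx} and $\norm f\le\norm w$,
\[
\norm{A_\lambda^{-1/2}(b-Af)}\le\sqrt{\tfrac65}\,\big(\tfrac16+\tfrac12+\tfrac16\big)\bar M\lambda^r\le\bar M\lambda^r.
\]
By Lemma~\ref{lem:pert}, $S_\lambda\preceq2A_\lambda$ and $\norm{A_\lambda^{-\mu}f}\le(\mu+2)\rho\lambda^{r-\nu}$. Proposition~\ref{prop:det} therefore applies with $\delta=\bar M\lambda^r$, $R=(\mu+2)\rho\lambda^r$ and $\tau=\tau'$, and
\[
\norm{f_{\wh m}-f^*}_2\le\sqrt2\,\norm{A_\lambda^{1/2}(f_{\wh m}-f)}+\norm{Tf-f^*}_2\le c(r,\tau')(M+\rho)\lambda^r.
\]
Squaring gives the assertion. \qed

\end{document}
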